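\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cV{\mathcal{V}}
\def\cI{\mathcal{I}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fr{\mathfrak{r}}
\def\la{\langle}
\def\ra{\rangle}
\def\Proof{\underline{Proof} }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf Geometry from Brackets Consistency without Isotropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anderson obtained Conformal and Projective Geometry as the two roots of the self-bracket of a rotationally covariant, two-parameter quadratic ansatz for generators. We drop the rotations and solve the same problem for arbitrary homogeneous quadratic vector fields on $\R^d$, assuming only that their divergences span the linear functions.
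Firstly, if such generators close among themselves, then they automatically close with the translations too, and a semisimple 3-graded Lie algebra results. The roots are thus precisely the products of the geometries on Kobayashi and Nagano's list.
Secondly, if their brackets are divergence-free but not all zero, then an infinite cascade follows.
Thirdly, each root has a unique top algebra, which contains every finite-dimensional polynomial extension of that root, even when arbitrary lower-order terms are added to the generators.
The conformal-or-projective alternative exhausts the indecomposable roots exactly when $d$ is 1 or a prime.
\end{abstract}

Mathematics keywords: Lie brackets. Polynomial vector fields. Foundations of Geometry. Graded Lie algebras. Jordan pairs.

Physics keywords: Brackets Consistency, conformal symmetry, Background Independence.

\section{Introduction}

\subsection{The conformal-or-projective alternative}

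Anderson \cite{A} proposed {\it Brackets Consistency} as a Sixth Pillar of Geometry: one writes down candidate generators and keeps those whose Lie brackets close. His main Theorem concerns the ansatz
\be
Q_A = \mu \, (x \cdot x) \, \pa_A + \nu \, x_A E \ , \qquad E := x^B \pa_B \ ,
\label{iso}
\ee
in dimension $d \geq 2$, whose self-bracket is
\be
[Q_A, Q_B] = \mu \, (2\mu + \nu) \, (x \cdot x) \, (x_A \pa_B - x_B \pa_A) \ .
\label{isobra}
\ee
The root $\mu = 0$ gives the special-projective generators, and the root $\nu = -2\mu$ gives the special-conformal ones. Other values are discarded on the grounds that they source an infinite cascade of further generators.

\subsection{Presupposing less structure}

Ansatz (\ref{iso}) already contains a metric, and is general only among expressions covariant under that metric's rotations. Without this input, $d$ quadratic generators
\be
Q^A = {T^{AB}}_{CD} \, x^C x^D \pa_B
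\label{gen}
\ee
have $d^3(d+1)/2$ coefficients rather than two. We solve the self-bracket equations for (\ref{gen}) in every dimension, subject to one open condition: that the $d$ linear functions $\dv Q^A$ be independent. Both roots of (\ref{isobra}) satisfy it. The main result is Theorem 1 of Sec 2, and we proceed in three steps.

Step 1) In Sec 3, we prove a cascade criterion that requires no symmetry.

Step 2) In Sec 4, we show that vanishing of the self-bracket forces closure with the translations. The linear generators are then an output of the calculation. Sec 5 lists the resulting geometries and recovers Anderson's Theorem, cascade included, in all signatures.

Step 3) In Sec 6, we allow lower-order terms and arbitrary additional generators, and show that nothing beyond subalgebras of the same geometries arises (Theorem 2).

Appendix A states the standard facts about Lie algebras that we quote.

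\subsection{Further motivation}

Three lines of earlier work bear on this problem.

A) The classifications of Kobayashi and Nagano \cite{KN} and Kantor \cite{Kantor} start from a finite-dimensional Lie algebra that contains the translations. Likewise, the maximality theorems of Boniver and Lecomte \cite{BL} and of Boniver and Mathonet \cite{BM} concern algebras containing the translations and an irreducible algebra of linear generators. Here we are given only the quadratic generators, and the existence of the surrounding algebra is what has to be proved.

B) The closest work concerns generators that form a frame, i.e.\ are linearly independent at some point. Walcher \cite{W} characterized regular Jordan pairs, which are the ones giving such frames, through the associated Riccati equations (see also the survey \cite{I}). Casalis \cite{C} showed that a positive-definite homogeneous quadratic variance function of an exponential family comes from a symmetric cone. The columns of such a variance function are a commuting frame. We claim no novelty for Step 2 in the frame case. That case contains Anderson's conformal root, but excludes his projective root, whose generators span just a line at each nonzero point. Our argument applies in every rank.

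C) Arzhantsev, Gaifullin and Lopatkin \cite{AGL} give criteria for finite closure of generators that are homogeneous in each coordinate separately. Lyakhov \cite{Ly} gives a decision algorithm for $d \leq 2$. Step 1 makes neither restriction, though it needs hypotheses of its own.

\section{The general quadratic ansatz}

\subsection{Blocks of generators}

Let $V = \R^d$, with dual $V^*$ and pairing $\la \xi, x \ra$. We view a vector field as a map $X : V \to V$, with Jacobian $X'$ and divergence $\dv X = \tr X'$. Thus
\be
[X, Y] = Y'X - X'Y \ , \qquad \dv [X, Y] = X(\dv Y) - Y(\dv X) \ .
\label{div}
\ee
Let $\cV_k$ be the space of fields with homogeneous polynomial coefficients of degree $k+1$, so that $[\cV_j, \cV_k] \subset \cV_{j+k}$. We identify $\cV_{-1}$ with $V$ (the translations) and $\cV_0$ with the linear maps of $V$. {\it Graded} always refers to this decomposition.

{\bf Definition 1} A {\it quadratic block} is a linear subspace $U \subset \cV_1$. It is

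i) {\it nondegenerate} if the divergences of its elements span $V^*$;

ii) {\it reciprocal} if $\dv [X, Y] = 0$ for all $X, Y \in U$;

iii) {\it self-closing} if $[U, U] \subset U$, which by degree means $[U, U] = 0$.

A set of fields {\it finitely closes} if it generates a finite-dimensional Lie algebra, and {\it cascades} otherwise.

{\bf Theorem 1} {\sl For a nondegenerate quadratic block $U$, the following are equivalent.}

a) {\sl $U$ self-closes.}

b) {\sl $U$ is reciprocal and finitely closes.}

c) {\sl $U$ together with the translations finitely closes.}

d) {\sl The space
\be
\fg(U) := V \oplus [V, U] \oplus U
\ee
is closed under brackets and is a semisimple Lie algebra.}

We call a nondegenerate block with these properties a {\it root}, and $\fg(U)$ its {\it top algebra}.

{\bf Remark 1} The implications a) $\Rightarrow$ b) and d) $\Rightarrow$ c) are immediate, and c) $\Rightarrow$ a) is classical in character. The content lies in b) $\Rightarrow$ a) and a) $\Rightarrow$ d). The proof occupies Secs 3 and 4.

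{\bf Example 1} Nondegeneracy cannot be dropped. In the $(y,z)$-plane, let $X = y^2 \pa_y - yz \, \pa_z$, so that $\dv X = y$. Its span self-closes. But $[X, y^n \pa_z] = (n+1) \, y^{n+1} \pa_z$, so c) fails.

{\bf Example 2} Reciprocity cannot be dropped from b). Adjoin $Y = z^2 \pa_z$ to the previous example. The block is now nondegenerate, and $[X, Y] = -yz^2 \pa_z$ is nonzero and commutes with both $X$ and $Y$. This finite closure is of the type described in \cite{AGL}.

\subsection{The tensor of a reciprocal block}

{\bf Preliminary Lemma} {\sl Let $U$ be nondegenerate and reciprocal. Then $\dv : U \to V^*$ is bijective. If $Q_\xi \in U$ is the element of divergence $\xi$, then $\la \eta, Q_\xi(x) \ra = \la \xi, Q_\eta(x) \ra$.}

\Proof By (\ref{div}), reciprocity says that $\la \dv Y, X(x) \ra = \la \dv X, Y(x) \ra$ for $X, Y \in U$. This is the stated symmetry. If $\dv X = 0$, it shows that every covector annihilates $X(x)$, so $X = 0$. $\Box$

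{\bf Structure 1} There is consequently a quadrilinear form $T(x, y; \xi, \eta)$, symmetric in the vectors and symmetric in the covectors, with $\la \eta, Q_\xi(x) \ra = T(x, x; \xi, \eta)$. Define $q_x : V^* \to V$, $\ p_\xi : V \to V^*$ and $J(x, \xi) : V \to V$ by
\be
\la \eta, q_x \xi \ra = T(x, x; \xi, \eta) \ , \qquad
\la p_\xi x, y \ra = T(x, y; \xi, \xi) \ , \qquad
\la \eta, J(x, \xi) y \ra = 2 \, T(x, y; \xi, \eta) \ .
\ee
Both $q_x$ and $p_\xi$ are symmetric. We have $Q_\xi(x) = q_x \xi$ and $Q_\xi'(x) = J(x, \xi)$, and $[v, Q_\xi]$ is the linear field $J(v, \xi)$. Furthermore,
\be
J(x, \xi) x = 2 \, q_x \xi \ , \quad
J(x, \xi)^* \xi = 2 \, p_\xi x \ , \quad
J(x, \xi)^* \eta = J(x, \eta)^* \xi \ , \quad
\tr J(x, \xi) = \la \xi, x \ra \ .
\label{basic}
\ee

{\bf Structure 2} Set
\be
C(x; \xi, \eta, \omega) := T(x, q_x \xi; \eta, \omega) \ , \qquad
\widetilde{C}(\xi; x, y, z) := T(y, z; \xi, p_\xi x) \ .
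\ee
Then
\be
\la \omega, [Q_\xi, Q_\eta](x) \ra = 2 \, C(x; \xi, \eta, \omega) - 2 \, C(x; \eta, \xi, \omega) \ .
\ee
So $U$ self-closes if and only if $C$ is totally symmetric in its covectors, or equivalently
\be
J(x, \eta) \, q_x \xi = J(x, \xi) \, q_x \eta \ .
\label{comm}
\ee
In the same way, the {\it dual block}, consisting of the fields $\xi \mapsto p_\xi x$ on $V^*$, self-closes if and only if $\widetilde{C}$ is totally symmetric in its vectors.

{\bf Structure 3} A linear map $L$ of $V$ acts on $T$ by
\be
(L \cdot T)(x, y; \eta, \omega) := T(Lx, y; \eta, \omega) + T(x, Ly; \eta, \omega) - T(x, y; L^*\eta, \omega) - T(x, y; \eta, L^*\omega) \ .
\ee
Since $[L, Q_\eta](x) = J(x, \eta) L x - L q_x \eta$, we have
\be
\la \omega, [L, Q_\eta](x) - Q_{L^*\eta}(x) \ra = (L \cdot T)(x, x; \eta, \omega) \ , \qquad \dv [L, Q_\eta] = L^* \eta \ .
\label{LT}
\ee
Hence $[L, U] \subset U$ if and only if $L \cdot T = 0$.

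\section{Cascades}

For a space $\fn$ of polynomial fields, write $\fn(x) := \{ X(x) : X \in \fn \}$. The points at which $\dim \fn(x)$ is maximal form a dense open set, and are called {\it generic}.

{\bf Lemma 1} {\sl Let $\fn \subset \bigoplus_{k \geq 1} \cV_k$ be a finite-dimensional graded Lie algebra containing a nondegenerate reciprocal block $U$.}

i) {\sl For each generic $x$ there is a $u \in V^*$ such that $\la u, X(x) \ra = \dv X(x)$ for all $X \in \fn$. It satisfies $q_x u = x$.}

ii) {\sl $\fn = U$.}

\Proof i) It suffices for existence to show that $X \in \fn$ and $X(x) = 0$ imply $\dv X(x) = 0$. Choose $X_a \in \fn$ whose values form a basis of $\fn(x)$. As $x$ is generic, near $x$ we can write $X = \sum_a f_a X_a$ with smooth $f_a$ vanishing at $x$. Therefore $X'(x)$ maps $V$ into $\fn(x)$.

For $Y \in \fn$ we also have $[X, Y](x) = -X'(x) Y(x)$. The grading makes $\ad X$ nilpotent on $\fn$, so $X'(x)$ is nilpotent on $\fn(x)$. It is thus nilpotent on $V$, and its trace vanishes. This gives $u$.

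Taking $X = Q_\xi$ gives $\la u, q_x \xi \ra = \la \xi, x \ra$ for all $\xi$. By symmetry of $q_x$, this is $q_x u = x$.

ii) Let $m$ be the largest index with $\fn \cap \cV_m \neq 0$, and take a nonzero $Z$ in this space. Then $[U, Z] = 0$. Put $h := \dv Z$, which is homogeneous of degree $m$. By (\ref{div}),
\be
\la \xi, Z(x) \ra = (Q_\xi h)(x) \qquad \mbox{for all } \xi \ .
\ee
In particular $h \neq 0$. At a generic $x$, take $\xi = u$ from i). Since $Q_u(x) = x$, Euler's identity gives
\be
h(x) = \la u, Z(x) \ra = (Q_u h)(x) = m \, h(x) \ .
\ee
Hence $m = 1$. So $\fn$ is itself a self-closing nondegenerate block. By the Preliminary Lemma it has dimension $d$, as does $U$. $\Box$

Applying ii) to the Lie algebra generated by $U$ proves b) $\Rightarrow$ a).

\section{Recovering the translations}

In Secs 4.1 to 4.3, $U$ is nondegenerate and self-closing. The aim is to show that the dual block self-closes as well.

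\subsection{An exchange identity}

{\bf Lemma 2}
\be
T(q_x \xi, q_x \eta; \zeta, \omega) = T(q_x \zeta, q_x \omega; \xi, \eta) \ .
\label{exch}
\ee

\Proof Treat $\omega$ as a linear function on $V$, and let $a_{\zeta\omega} := T(x, \cdot \, ; \zeta, \omega) \in V^*$. Differentiating $Q_\zeta \omega = T(x, x; \zeta, \omega)$ twice gives
\be
\tfrac{1}{2} \, Q_\xi Q_\eta Q_\zeta \, \omega = T(q_x \xi, q_x \eta; \zeta, \omega) + \la a_{\zeta\omega}, J(x, \eta) q_x \xi \ra \ .
\label{four}
\ee
The left-hand side is symmetric in all four covectors, because the $Q$'s commute and $Q_\zeta \omega = Q_\omega \zeta$. For any covector $\theta$,
\[
\la \theta, J(x, \eta) q_x \xi \ra = 2 \, C(x; \xi, \eta, \theta) = 2 \, C(x; \theta, \xi, \eta) = 2 \, \la a_{\xi\eta}, q_x \theta \ra \ .
\]
So the last term of (\ref{four}) is $2 \la a_{\xi\eta}, q_x a_{\zeta\omega} \ra$. This is unchanged when the pairs $(\xi, \eta)$ and $(\zeta, \omega)$ are exchanged. The remaining term must be unchanged too. $\Box$

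\subsection{Idempotent pairs}

Let $\Omega$ be the set of generic points for $U$, on which $q_x$ has constant rank $r$. Define
\be
\cI := \{ (x, u) \in \Omega \times V^* : q_x u = x \} \ .
\ee
By Lemma 1.i), this equation is solvable for every $x \in \Omega$. So $\cI$ is an affine bundle over $\Omega$, and a manifold of dimension $2d - r$. At a point of $\cI$, write
\[
H := J(x, u) \ , \qquad W := q_x V^* \ , \qquad N := \ker (H - 1) \ .
\]
With $\perp$ denoting annihilators, $\ker q_x = W^\perp$ by symmetry.

{\bf Lemma 3} {\sl At each $(x, u) \in \cI$ the following hold.}

i) {\sl $V = W \oplus N$, with $H = 2$ on $W$. The map $q_x : N^\perp \to W$ is bijective.}

ii) {\sl The tangent vectors to $\cI$ are the pairs
\be
(\dot{x}, \dot{u}) = (n - q_x \xi, \ \xi) \ , \qquad n \in N \ , \ \ \xi \in V^* \ .
\label{tan}
\ee
In particular, the image of $\cI$ in $V^*$ is open.}

iii) {\sl $p_u x = u$ and $\ker p_u = N$. Also $p_u q_x \xi = \xi$ for $\xi \in N^\perp$.}

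iv) {\sl $p_u J(n, u) = 0$ for all $n \in N$.}

\Proof i) By (\ref{comm}) and (\ref{basic}), $H q_x \eta = J(x, \eta) q_x u = J(x, \eta) x = 2 q_x \eta$. So $H = 2$ on $W$. Differentiating $q_x u = x$ gives
\be
(H - 1) \dot{x} + q_x \dot{u} = 0 \ .
\label{lin}
\ee
Every $\dot{x} \in V$ occurs in some tangent vector, so $(H - 1) V \subset W$. Thus $H - 1$ is a projector onto $W$, with kernel $N$. Dually, $H^* - 1$ is the projector onto $N^\perp$ along $W^\perp = \ker q_x$. The last assertion follows.

ii) By i), the solutions of (\ref{lin}) are the pairs (\ref{tan}). They form a space of dimension $2d - r$, which is therefore the whole tangent space. The projection $\cI \to V^*$ is a submersion, as $\xi$ is arbitrary.

iii) By (\ref{basic}) and i),
\be
\la u, x \ra = \tr H = d + r
\label{const}
\ee
is constant on $\cI$. Differentiating along $(n, 0)$ gives $\la u, n \ra = 0$. So $u \in N^\perp$ and $H^* u = 2u$. By (\ref{basic}), this says that $p_u x = u$.

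This identity holds throughout $\cI$, so it can be differentiated in turn:
\[
p_u \dot{x} + (H^* - 1) \dot{u} = 0 \ .
\]
Substituting (\ref{tan}) gives $p_u N = 0$ and $p_u q_x = H^* - 1$. Hence $p_u q_x$ is the identity on $N^\perp$, and $p_u$ is injective on $W$.

iv) The image of $H - 2$ is $N = \ker p_u$. So $p_u J(x, u) = 2 p_u$ throughout $\cI$. Differentiate along $(n, 0)$. $\Box$

\subsection{The dual self-bracket}

{\bf Lemma 4} {\sl The dual block self-closes.}

\Proof $\widetilde{C}(u; \cdot, \cdot, \cdot)$ is polynomial in $u$. By Lemma 3.ii), it suffices to prove its total symmetry when $(x, u) \in \cI$ for some $x$.

Let $n \in N$. Then $\widetilde{C}(u; n, y, z) = 0$ since $p_u n = 0$. By Lemma 3.iv) and the symmetry of $p_u$, also
\[
2 \, \widetilde{C}(u; z, n, y) = \la p_u z, J(n, u) y \ra = 0 \ .
\]
As $\widetilde{C}$ is symmetric in its last two arguments, it vanishes whenever any one of the three vectors lies in $N$.

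It remains to take all three in $W$, say $q_x \xi$, $q_x \eta$, $q_x \omega$ with $\xi, \eta, \omega \in N^\perp$. Lemma 3.iii) and (\ref{exch}) give
\[
\widetilde{C}(u; q_x \xi, q_x \eta, q_x \omega) = T(q_x \eta, q_x \omega; u, \xi) = T(q_x u, q_x \xi; \eta, \omega) = C(x; \xi, \eta, \omega) \ ,
\]
which is totally symmetric. $\Box$

{\bf Lemma 5} {\sl $J(v, \xi) \cdot T = 0$ for all $v \in V$ and $\xi \in V^*$.}

\Proof Let $R(v, x, y; \xi, \eta, \omega) := (J(v, \xi) \cdot T)(x, y; \eta, \omega)$. This is symmetric in $x, y$ and in $\eta, \omega$.

As $[Q_\xi, Q_\eta] = 0$, the Jacobi identity gives $[J(v, \xi), Q_\eta] = [J(v, \eta), Q_\xi]$. Also $J(v, \xi)^* \eta = J(v, \eta)^* \xi$. By (\ref{LT}), $R$ is therefore symmetric in $\xi, \eta$, and hence in all three covectors.

This argument used only the symmetries of $T$, the first formula of (\ref{LT}), and self-closure. By Lemma 4 we can repeat it with $V$ and $V^*$ interchanged. The interchange replaces $J(v, \xi)$ by its transpose and $R$ by $-R$. So $R$ is also symmetric in all three vectors, and it suffices to evaluate it on $v = x = y$. There,
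\[
R(x, x, x; \xi, \eta, \omega) = 4 \, C(x; \xi, \eta, \omega) - 2 \, C(x; \omega, \xi, \eta) - 2 \, C(x; \eta, \xi, \omega) = 0 \ . \qquad \Box
\]

{\bf Remark 2} Lemma 5 is the five-term identity saying that $(V, V^*)$ is a Jordan pair. In the terminology of \cite{Loos}, (\ref{exch}) is the fundamental formula and Lemma 3.i) is a Peirce decomposition. These notions guided the argument, but are derived here without the Jordan axioms. If $r = d$, then $N = 0$ and Lemma 4 follows directly from (\ref{exch}). For $r < d$, the constancy of the trace (\ref{const}) takes the place of inverting $q_x$.

\subsection{Completion of the proof of Theorem 1}

{\bf Lemma 6} {\sl Let $\fl$ be a finite-dimensional graded Lie algebra of polynomial fields containing $V$ and a nondegenerate block $U$. Then $\fl$ is semisimple, and $\fl \cap \cV_k = 0$ for $k \geq 2$.}

\Proof The radical $\fr$ is stable under the derivation $\ad E$, and so is graded. If $\fr \neq 0$, repeated brackets with translations produce a nonzero $v \in \fr \cap V$. For $X \in U$, the linear field $[v, X] = X'(v)$ lies in $[\fl, \fr]$. By Fact A.1 it acts nilpotently on $V$, so $\dv X(v) = \tr X'(v) = 0$. This contradicts nondegeneracy.

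Thus $\fl$ is semisimple. Its Killing form pairs $\fl \cap \cV_k$ nondegenerately with $\fl \cap \cV_{-k}$, and the latter is zero for $k \geq 2$. $\Box$

Lemma 6, applied to the algebra generated by $V$ and $U$, gives c) $\Rightarrow$ a).

Now assume a). By Lemma 5 and Structure 3, $[V, U]$ normalizes $U$. It also normalizes $V$, and hence normalizes itself by the Jacobi identity. So $\fg(U)$ is closed under brackets, and is semisimple by Lemma 6. This is d), and Theorem 1 is proved. $\Box$

{\bf Remark 3} For a root $U$, every linear field $L$ normalizing $U$ belongs to $[V, U]$. Indeed, $\ad L$ is a derivation of $\fg(U)$, so is inner. Comparing degrees in its action on $V$ shows that $L$ is the linear part of an element of $\fg(U)$. In particular, the dilation $E$ lies in $\fg(U)$.

\section{The geometries that arise as roots}

\subsection{The general case}

{\bf Corollary 1} {\sl Up to linear changes of coordinates, there are finitely many roots in each dimension. They are precisely the direct sums, on $V = V_1 \oplus \dots \oplus V_s$, of the blocks in the following table.}

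\begin{center}
\begin{tabular}{lll}
$V$ & $d$ & top algebra \\ \hline
real $p \times q$ matrices & $pq$ & $\mathfrak{sl}(p+q, \R)$ \\
complex; quaternionic $p \times q$ matrices & $2pq$; $4pq$ & $\mathfrak{sl}(p+q, \C)$; $\mathfrak{sl}(p+q, \HH)$ \\
$\R^{p,q}$, $p + q \geq 3$; $\C^n$, $n \geq 3$ & $p+q$; $2n$ & $\mathfrak{so}(p+1, q+1)$; $\mathfrak{so}(n+2, \C)$ \\
real; complex symmetric, $n \geq 3$ & $n(n+1)/2$; $n(n+1)$ & $\mathfrak{sp}(2n, \R)$; $\mathfrak{sp}(2n, \C)$ \\
real; complex antisymmetric, $n \geq 5$ & $n(n-1)/2$; $n(n-1)$ & $\mathfrak{so}(n, n)$; $\mathfrak{so}(2n, \C)$ \\
complex; quaternionic Hermitian, $n \geq 3$ & $n^2$; $n(2n-1)$ & $\mathfrak{su}(n, n)$; $\mathfrak{so}^*(4n)$ \\
quaternionic anti-Hermitian, $n \geq 2$ & $n(2n+1)$ & $\mathfrak{sp}(n, n)$ \\
$1 \times 2$ octonionic matrices (three forms) & 16; 16; 32 & $\mathfrak{e}_{6(6)}$; $\mathfrak{e}_{6(-26)}$; $\mathfrak{e}_6(\C)$ \\
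$3 \times 3$ octonionic Hermitian (three forms) & 27; 27; 54 & $\mathfrak{e}_{7(7)}$; $\mathfrak{e}_{7(-25)}$; $\mathfrak{e}_7(\C)$
\end{tabular}
\end{center}

In the third row the generators are $x \mapsto 2 (a \cdot x) x - (x \cdot x) a$. In the other classical rows they are $x \mapsto x a x$. A few low-dimensional entries coincide.

\Proof Since $[v, [v, Q]] = 2 Q(v)$, a root is determined up to linear equivalence by its graded top algebra. That algebra contains $E$, so its simple ideals are graded. Each of them contains a nonzero translation, by repeated differentiation. Fact A.2 lists the possibilities for these ideals, and Fact A.3 shows that every direct sum of them occurs. $\Box$

{\bf Remark 4} Projective Geometry is the first row with $p = 1$, and Conformal Geometry is the real part of the third row. The generators fail to form a frame for matrices with $p \neq q$, for antisymmetric matrices with $n$ odd, and for the $\mathfrak{e}_6$ row. The results in B) of Sec 1.3 do not reach these cases.

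Call a root {\it indecomposable} if its top algebra is simple.

{\bf Corollary 2} {\sl Every indecomposable root in dimension $d$ is conformal or projective if and only if $d$ is 1 or a prime.}

\Proof The table's only entries of non-composite dimension are the real $1 \times d$ matrices (or their transposes), the spaces $\R^{p,q}$, and $\C$. The last has top algebra $\mathfrak{sl}(2, \C) \cong \mathfrak{so}(3, 1)$ and is the conformal root of the Euclidean plane.

Conversely, for $d = 4$ there is the root with top algebra $\mathfrak{sl}(3, \C)$. For $d = pq > 4$ with $p, q \geq 2$, there is the root with top algebra $\mathfrak{sl}(p+q, \R)$. Neither is conformal or projective. $\Box$

\subsection{Covariant ans\"atze}

{\bf Corollary 3} {\sl Let a group $K \subset GL(V)$ act irreducibly, and admit no nonzero equivariant map $\Lambda^2 V^* \to S^2 V^*$. Let $\xi \mapsto X_\xi$ be an equivariant linear map $V^* \to \cV_1$ whose values are not all divergence-free. Then its image either is a root or cascades.}

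\Proof The divergences form a nonzero invariant subspace of $V^*$, which gives nondegeneracy. The map $\xi \wedge \eta \mapsto \dv [X_\xi, X_\eta]$ is equivariant with values in $S^2 V^*$, which gives reciprocity. Apply Theorem 1. $\Box$

{\bf Remark 5} $K$ can be finite. For the symmetry group of the cube, sign changes force an equivariant map to send $e^A \wedge e^B$ to a multiple of $x^A x^B$. The transposition of $A$ and $B$ then forces that multiple to vanish.

{\bf Corollary 4} (Anderson's Theorem, in any signature) {\sl For $d \geq 2$, ansatz (\ref{iso}) finitely closes if and only if $\mu (2\mu + \nu) = 0$.}

\Proof Sufficiency is (\ref{isobra}). So suppose that $\mu (2\mu + \nu) \neq 0$. The right-hand side of (\ref{isobra}) is then nonzero and divergence-free, while
\[
\dv Q_A = (2\mu + (d+1)\nu) \, x_A \ .
\]
Theorem 1 gives a cascade unless $2\mu + (d+1)\nu = 0$. In that remaining case, $\nu \neq 0$.

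If $d \geq 3$, use orthonormal coordinates. The fields $Q_1$ and $Q_2$ are tangent to the $(x^1, x^2)$-plane and restrict there to the 2-$d$ ansatz. As $2\mu + 3\nu = (2 - d)\nu \neq 0$, the restrictions already cascade.

If $d = 2$, complexify and choose coordinates with $x \cdot x = 2yz$. The generators become multiples of the Hamiltonian fields of $y^2 z$ and $y z^2$. The Poisson brackets
\[
\{ y^2 z, \, y z^2 \} = 3 \, y^2 z^2 \ , \qquad \{ y^2 z^2, \, y^{n+1} z^n \} = -2 \, y^{n+2} z^{n+1}
\]
exhibit the cascade. $\Box$

\section{Brackets Consistency from general polynomial ans\"atze}

We now let the generators carry arbitrary linear and constant terms, and let further generators of any degree accompany them.

{\bf Theorem 2} {\sl Let $\fh$ be a finite-dimensional Lie algebra of polynomial vector fields. Suppose that $\fh$ contains fields of degree two whose quadratic parts span a nondegenerate reciprocal block $U$. Then $U$ is a root, and $\fh \subset \fg(U)$.}

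{\bf Remark 6} In particular, let $\fh$ be any Lie algebra of fields of degree at most two whose quadratic parts form a nondegenerate block. That block necessarily self-closes. So $\fh$ is a subalgebra of one of Corollary 1's top algebras.

The linear terms are controlled by the following rigidity statement.

{\bf Supporting Lemma} {\sl Let $U$ be a root, and $\xi \mapsto L_\xi$ a linear map $V^* \to \cV_0$. Suppose that
\[
S(x, y; \xi, \eta, \omega) := (L_\xi \cdot T)(x, y; \eta, \omega)
\]
is totally symmetric in its covectors. Then $S = 0$.}

\Proof Work at $(x, u) \in \cI$ and abbreviate $q := q_x$. Since $p_u x = u$ and $qu = x$, any linear $L$ satisfies
\[
(L \cdot T)(x, x; u, u) = 2 \la p_u x, Lx \ra - 2 \la L^* u, q u \ra = 0 \ .
\]
Consequently, throughout $\cI$,
\be
S(x, x; \xi, u, u) = 0 \qquad \mbox{for all } \xi \ .
\label{S1}
\ee
Differentiate $S(x, x; u, u, u) = 0$ along $\cI$. The terms in $\dot{u}$ vanish by (\ref{S1}), and $\dot{x}$ is arbitrary. Thus
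\be
S(x, y; u, u, u) = 0 \qquad \mbox{for all } y \ .
\label{S2}
\ee
Now differentiate (\ref{S2}) along $(n, 0)$ and along $(-q\xi, \xi)$, and differentiate (\ref{S1}) along $(-q\eta, \eta)$. The results are
\begin{gather}
S(n, y; u, u, u) = 0 \qquad (n \in N) \ , \label{S3} \\
S(q\xi, y; u, u, u) = 3 \, S(x, y; \xi, u, u) \ , \qquad S(x, q\eta; \xi, u, u) = S(x, x; \xi, \eta, u) \ . \nonumber
\end{gather}
The last two combine to give
\be
S(q\xi, q\eta; u, u, u) = 3 \, S(x, x; \xi, \eta, u) \ .
\label{S4}
\ee
We obtain a second relation between these two quantities by direct evaluation. Put $L := L_u$ and take $\xi, \eta \in N^\perp$. By Lemma 3.iii) and (\ref{exch}),
\begin{align*}
S(q\xi, q\eta; u, u, u) &= \la \eta, L q \xi \ra + \la \xi, L q \eta \ra - 2 \, T(q L^* u, x; \xi, \eta) \ , \\
S(x, x; u, \xi, \eta) &= 2 \, T(Lx, x; \xi, \eta) - \la \eta, L q \xi \ra - \la \xi, L q \eta \ra \ .
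\end{align*}
Their sum is $2 \, T(w, x; \xi, \eta)$, where $w := Lx - q L^* u$. By (\ref{S1}), for every $\omega$,
\[
0 = (L \cdot T)(x, x; u, \omega) = \la \omega, \ H L x - q L^* u - L x \ra \ .
\]
So $w = (2 - H) L x$, which lies in $N$. Thus $Hw = w$ and $Hx = 2x$, while $H^*\xi = 2\xi$ and $H^*\eta = 2\eta$. Lemma 5 now gives
\[
0 = (H \cdot T)(w, x; \xi, \eta) = (1 + 2 - 2 - 2) \, T(w, x; \xi, \eta) \ .
\]
The sum therefore vanishes, and so both sides of (\ref{S4}) vanish for $\xi, \eta \in N^\perp$.

Together with (\ref{S3}), this shows that $S(\cdot, \cdot; u, u, u) = 0$ on $V = W \oplus N$. These $u$ fill an open set, and $S$ is symmetric in its covectors, so $S = 0$. $\Box$

\underline{Proof of Theorem 2} Let $\fn$ be spanned by the highest homogeneous parts of those elements of $\fh$ that have degree at least two. The bracket of two such parts is either zero or the highest part of the bracket. So $\fn$ is a finite-dimensional graded Lie algebra containing $U$, and Lemma 1 gives $\fn = U$. Hence $U$ is a root, and every element of $\fh$ has degree at most two, with quadratic part in $U$.

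Choose $X_\xi = Q_\xi + L_\xi + v_\xi \in \fh$, depending linearly on $\xi$, with $L_\xi \in \cV_0$ and $v_\xi \in V$. The quadratic part of $[X_\xi, X_\eta]$ lies in $U$, and so is determined by its divergence:
\[
[L_\xi, Q_\eta] - [L_\eta, Q_\xi] = Q_{L_\xi^* \eta} - Q_{L_\eta^* \xi} \ .
\]
By (\ref{LT}), this is the hypothesis of the Supporting Lemma. Each $L_\xi$ therefore normalizes $U$, and $X_\xi \in \fg(U)$ by Remark 3.

Any other element of $\fh$ differs from some $X_\xi$ by an affine field $L + v \in \fh$. The quadratic part of $[L + v, X_\eta]$ is $[L, Q_\eta]$, which must lie in $U$. So $L + v \in \fg(U)$, by Remark 3 again. $\Box$

For homogeneous roots, polynomiality of the additional generators can be dropped as well.

{\bf Corollary 5} {\sl Every finite-dimensional Lie algebra $\fh$ of formal vector fields at the origin that contains a root $U$ is contained in $\fg(U)$. The same therefore holds for analytic germs.}

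\Proof Consider the elements of $\fh$ with no constant or linear term. Their lowest homogeneous parts span a graded Lie algebra of the same dimension, which is $U$ by Lemma 1. These elements thus form $U$ itself. Lemma 1, applied to $U + \R Z$, also shows that any $Z \in \cV_k$ with $k \geq 1$ that commutes with $U$ lies in $U$.

Let $X = \sum_{k \geq 0} X_k \in \fh$ with $X_k \in \cV_k$. Then $[X, U] \subset U$. So $X_0$ normalizes $U$, and each $X_k$ with $k \geq 1$ commutes with $U$. Hence $X \in \fg(U)$.

For a general $X \in \fh$, the fields in $[X, U]$ have no constant term, and so lie in $\fg(U)$ by the preceding paragraph. Comparing degrees gives the same conclusions about $X_0$ and the $X_k$ with $k \geq 1$. $\Box$

\section{Conclusion}

\subsection{Commentary}

Nondegenerate quadratic generators need no metric, rotations or translations in order to single out Geometry. Their self-bracket determines a semisimple top algebra. In prime dimension, an indecomposable solution is conformal or projective, so the isotropy assumed in (\ref{iso}) becomes a conclusion. In composite dimension, that assumption had excluded further consistent geometries, such as the Grassmannian and exceptional ones. The list of these is Kobayashi and Nagano's. What is added here is that the self-bracket alone leads to it, whatever the rank of the generators.

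\subsection{Epilogue}

Two cases lie outside our results. We have not classified degenerate blocks, for which Example 1 shows that Theorem 1 fails. Nor have we classified the nondegenerate blocks that finitely close without being reciprocal, such as Example 2. That example is a fibration of one projective line over another. It is natural to ask whether every such block is an iterated fibration of the geometries in Corollary 1.

\appendix

\section{Facts about Lie algebras}

All Lie algebras in this Appendix are real and finite-dimensional.

{\bf Fact A.1} \cite{B} The radical $\fr$ of a Lie algebra $\fl$ is stable under all derivations. The elements of $[\fl, \fr]$ act nilpotently in every finite-dimensional representation of $\fl$. If $\fr = 0$, then the Killing form is nondegenerate and every derivation is inner.

{\bf Fact A.2} \cite{KN} The simple Lie algebras with a grading $\fg = \fg_{-1} \oplus \fg_0 \oplus \fg_1$ and $\fg_{-1} \neq 0$ are, up to graded isomorphism, those tabulated in Corollary 1, with $\fg_{-1} = V$.

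{\bf Fact A.3} \cite{KN, Koecher} Let $\fg$ be a direct sum of such algebras. Then $\fg_0 = [\fg_{-1}, \fg_1]$, and
\[
v + Y + a \ \longmapsto \ \left( x \mapsto v + [x, Y] + \tfrac{1}{2} [x, [x, a]] \right) \qquad (v \in \fg_{-1}, \ Y \in \fg_0, \ a \in \fg_1)
\]
embeds $\fg$ in the vector fields on $\fg_{-1}$.

The image of $\fg_1$ is then a self-closing block, and we check that it is nondegenerate. Let $\kappa$ be the Killing form and $e \in \fg_0$ the grading element. As $\fg_1$ is dual to $\fg_{-1}$, we have $\kappa(e, Y) = -2 \tr(\ad Y |_{\fg_{-1}})$ for $Y \in \fg_0$. The divergence of the field attached to $a$ is therefore
\[
- \tr(\ad [x, a] \, |_{\fg_{-1}}) = \tfrac{1}{2} \, \kappa(e, [x, a]) = - \tfrac{1}{2} \, \kappa(x, a) \ ,
\]
and these functions of $x$ span $\fg_{-1}^*$.

\end{document}
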